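\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem*{remark}{Remark}
\theoremstyle{definition} \newtheorem{definition}{Definition}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{section}

\title[The exponent of the class group]{The exponent of the class group in the family of imaginary quadratic fields}
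\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd and Kisilevsky, and independently Weinberger, showed under the generalized Riemann hypothesis that the class group of $\Q(\sqrt{-d})$ has exponent $\gg \log d/\log\log d$, and Pappalardi obtained the same bound unconditionally for almost all $d$. The method behind these results cannot give more than a constant multiple of $\log d$. We show unconditionally that the exponent exceeds $(\log d)^{1+\log 2-\epsilon}$ for almost all $d$. More precisely, up to a power of $\log\log d$, the logarithmic bound can be multiplied by the number of genera. The same argument bounds the $n$-torsion of the class group by $d^{1/2-n^{-0.6}}$ outside a set of fields whose upper density tends to zero with $1/n$, where earlier work saves a quantity of order $1/n$ in the exponent. The proof combines principal ideals from many quadratic fields to produce one element of very small height in their compositum.
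\end{abstract}

\maketitle

\section{Introduction and statement of results}

In the early 1970s, Boyd and Kisilevsky \cite{BK1972} and Weinberger \cite{Wei1973} proved, assuming the generalized Riemann hypothesis, that the exponent of the class group of $\Q(\sqrt{-d})$ is $\gg \log d/\log\log d$. Pappalardi \cite{Pap1995} later established this bound unconditionally for almost all $d$. These results rest on one observation: if $\fq$ lies over a split prime $q$ and $\fq^e$ is principal for some $e\geq 1$, then $q^e\geq d/4$. However small the split prime may be, this inequality gives no more than $e\gg\log d$. The purpose of this paper is to pass this logarithmic barrier, by a power of $\log d$, for almost all fields.

For a positive squarefree integer $d$, write $K_d:=\Q(\sqrt{-d})$, let $\Cl(d)$ be the class group of $K_d$, and let $E(d)$ be its {\bf exponent}, the least positive integer that annihilates it. Let $\omega(d)$ be the number of prime factors of $d$, so that $K_d$ has either $2^{\omega(d)-1}$ or $2^{\omega(d)}$ genera. Let $\cF(X)$ be the set of positive squarefree $d\leq X$. A property holds for \emph{almost all} $d$ if it fails for only $o(X)$ elements of $\cF(X)$. Our main theorem says that the number of genera enters the lower bound for the exponent as a factor.

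\begin{theorem}
\label{thm:exponent}
For almost all positive squarefree integers $d$, we have
\[
E(d) > \frac{2^{\omega(d)}\log d}{(\log\log d)^2}.
\]
\end{theorem}

\begin{remark}
The discriminant of $K_d$ is $-d$ or $-4d$, so it makes no difference to order the fields by discriminant.
\end{remark}

By the theorem of Hardy and Ramanujan, $\omega(d)\sim\log\log d$ for almost all $d$. This gives the following consequence, in which $1+\log 2=1.693\ldots$.

\begin{corollary}
\label{cor:exponent}
For any $\epsilon>0$, almost all positive squarefree $d$ satisfy
\[
E(d)>(\log d)^{1+\log 2-\epsilon}.
\]
\end{corollary}

\begin{remark}
The Cohen--Lenstra heuristics \cite{CL1984} suggest that $E(d)=d^{1/2+o(1)}$ for almost all $d$. We remain far from this, and we do not show that $E(d)$ exceeds every power of $\log d$. Our method also says nothing about an individual field, or about prime values of $d$.
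\end{remark}

The inequality $q^e\geq d/4$ also underlies the standard bounds on the torsion subgroup $\Cl(d)[n]$ for large $n$. The trivial bound is $\#\Cl(d)[n]\ll d^{1/2+\epsilon}$. Ellenberg and Venkatesh \cite{EV2007} lowered the exponent by $1/(2n)$ under the generalized Riemann hypothesis, and, for primes $n\geq 5$, Heath-Brown and Pierce \cite{HBP2017} lowered it by $3/(2n+2)$ unconditionally on average over $d$. The estimate behind Theorem \ref{thm:exponent} gives a saving of larger order in $n$ for most fields, and a saving of order $1/\sqrt n$ when $d$ has no large prime factor.

\begin{theorem}
\label{thm:torsion}
\begin{enumerate}
\item Let $\kappa>1/(1+\log 2)=0.590\ldots$. Then
\[
\lim_{n\to\infty}\ \limsup_{X\to\infty}\ \frac{1}{\#\cF(X)}\,\#\left\{d\in\cF(X) : \#\Cl(d)[n]>d^{1/2-n^{-\kappa}}\right\}=0.
\]
\item Let $n\geq 3$ and $\theta=1/(10\sqrt n)$. Then, for any $\epsilon>0$,
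\[
\sum_{\substack{d\in\cF(X)\\ p\mid d\,\Rightarrow\, p\leq X^\theta}} \#\Cl(d)[n]\ \ll_{n,\epsilon}\ X^{3/2-\theta+\epsilon}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The sum in (2) runs over a positive proportion of $\cF(X)$, and $\theta>3/(2n+2)$ once $n\geq 223$. We do not improve the bound of \cite{HBP2017} for the sum over all of $\cF(X)$.
\end{remark}

The idea of the proof is as follows. Suppose that a prime over $q$ has order dividing $e$ in $\Cl(d)$ for many $d$. Among these $d$ we look for $2^k$ of the form $ba_1\cdots a_k$, where $b$ is fixed and each $a_i$ takes two values. Each of the $2^k$ fields contains an element of norm one whose height is about $e\log q$. In the product of these elements, the valuations cancel at nearly all places of the compositum over $q$, so the product has no greater height than its factors. On the other hand, by matching classes in suitable Selmer groups, we can arrange for the product to be a $2^k$-th power. Its $2^k$-th root is congruent to $1$ at the odd primes dividing $b$, and this forces $e\log q\gg 2^k\log b$. For almost all $d$, we can take $k$ to be nearly $\omega(d)$.

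Several ingredients have antecedents. Comparing the fields at the vertices of such a box, and finding boxes by repeated use of the Cauchy--Schwarz inequality, are central to Smith's work \cite{Smi2017} on $2^\infty$-class groups, and the underlying combinatorics goes back to Erd\H{o}s \cite{Erd1964}. Lower bounds for heights were applied to exponents of class groups of CM fields by Amoroso and Dvornicich \cite{AD2003}. We use none of the results of these papers, and we need no equidistribution theorem for residue symbols beyond the periodicity of the Legendre symbol.

\section{Selmer groups}
\label{sec:selmer}

We regard $\overline{\Q}$ as a subfield of $\mathbb{C}$ and write a bar for complex conjugation. The number fields in which we work are all multiquadratic, so complex conjugation commutes with their automorphisms.

Let $F$ be a totally real multiquadratic field, possibly $\Q$, and let $\Sigma$ be a finite set of rational primes containing $2$ and every prime that ramifies in $F$. The {\bf Selmer group} that we need is
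\[
\Sel_\Sigma(F):=\{\nu\in F^\times/(F^\times)^2 : \ord_\fp(\nu)\text{ is even for all primes $\fp$ not over $\Sigma$}\}.
\]
Its size can be bounded without reference to the discriminant of $F$.

\begin{lemma}
\label{lem:selmer}
We have $\dim_{\Ftwo}\Sel_\Sigma(F)\leq [F:\Q](\#\Sigma+1)$.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$, and let $H\subseteq G$ be the subgroup fixing $F$. Since $2\in\Sigma$, Kummer theory and Shapiro's lemma give
\[
\Sel_\Sigma(F)\simeq\Hom(H,\Ftwo)\simeq H^1(G,\Ftwo[G/H]).
\]
As $G/H$ is a $2$-group, the module $\Ftwo[G/H]$ has a filtration with $[F:\Q]$ successive quotients isomorphic to $\Ftwo$. The lemma follows because $H^1(G,\Ftwo)\simeq\Sel_\Sigma(\Q)$ has dimension $\#\Sigma+1$.
\end{proof}

The explicit form of Hilbert's Theorem 90 attaches a Selmer class to an element of relative norm one. A congruence at a ramified prime keeps that prime out of the class.

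\begin{lemma}
\label{lem:hilbert}
Let $M=F(\sqrt{-d})$, and let $\eta\in M$ satisfy $\eta\bar\eta=1$ and $\eta\neq-1$. Put $\nu:=(1+\eta)(1+\bar\eta)\in F^\times$. Then
\begin{equation}
\label{eq:hilbert}
\eta=(1+\eta)^2/\nu.
\end{equation}
Suppose that $\eta$ is a unit at every prime $\fP$ of $M$ not over $\Sigma$, and that $\eta\equiv 1\pmod{\fP}$ whenever such a prime is ramified over $F$. Then the class of $\nu$ lies in $\Sel_\Sigma(F)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:hilbert} follows from $1+\bar\eta=(1+\eta)/\eta$. Let $\fP$ be a prime of $M$ not over $\Sigma$, and let $\fp$ be the prime of $F$ below it. If $\fP$ is unramified over $F$, then $\ord_\fp(\nu)=2\,\ord_\fP(1+\eta)$ by \eqref{eq:hilbert}. If it is ramified, then $1+\eta\equiv 2\pmod{\fP}$, so $\nu$ is a unit at $\fp$.
\end{proof}

\section{Boxes of quadratic fields}
\label{sec:boxes}

To compare relations in the class groups of different fields, we fix for each rational prime $q$ a valuation $v_q$ on $\overline{\Q}$ with $v_q(q)=1$. By a {\bf pattern} we mean a non-zero vector $c=(c_q)$ of integers, indexed by the rational primes, whose support $S$ is finite. We put
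\[
\|c\|:=\sum_{q\in S}|c_q|\log q.
\]

\begin{definition}
A positive squarefree integer $d$ {\bf admits} the pattern $c$ if every $q\in S$ splits in $K_d$ and the fractional ideal $\prod_{q\in S}\fq^{c_q}$ is principal, where $\fq$ denotes the prime of $K_d$ determined by $v_q$.
\end{definition}

From here through Proposition \ref{prop:density}, we fix a pattern $c$ with support $S$, positive integers $k$ and $b$, a real number $w\geq 0$, and non-empty finite sets $P_1,\dots,P_k$ of positive integers. We also fix a set
\[
\cD\subseteq P_1\times\dots\times P_k
\]
such that, for every $(a_1,\dots,a_k)\in\cD$, the integer $ba_1\cdots a_k$ is squarefree, has at most $w$ prime factors, and admits $c$.

For $0\leq i\leq k$, let $\Omega_i:=P_1^2\times\dots\times P_i^2\times P_{i+1}\times\dots\times P_k$. An element
\[
t=(a_1,a_1',\dots,a_i,a_i';a_{i+1},\dots,a_k)\in\Omega_i
\]
has $2^i$ \emph{vertices} in $\Omega_0$, obtained by choosing one of $a_j$ and $a_j'$ for each $j\leq i$. We call $t$ an {\bf $i$-box} if $a_j\neq a_j'$ for all $j\leq i$ and all of its vertices lie in $\cD$. To an $i$-box we attach
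\[
d_t:=ba_1\cdots a_k,\qquad F_t:=\Q\bigl(\sqrt{a_1a_1'},\dots,\sqrt{a_ia_i'}\bigr),\qquad M_t:=F_t\bigl(\sqrt{-d_t}\bigr),
\]
and we let $r_t$ be the odd part of $ba_{i+1}\cdots a_k$. We write $\chi_t\colon\Gal(\overline{\Q}/\Q)\to\{\pm1\}$ for the character of $\Q(\sqrt{-d_t})$.

Since every vertex gives a squarefree integer, the numbers $a_ja_j'$ are non-squares that are coprime to one another and to $r_t$. Hence $[F_t:\Q]=2^i$ and $[M_t:\Q]=2^{i+1}$. Each prime dividing $r_t$ is unramified in $F_t$, and the primes of $F_t$ over it ramify in $M_t$.

\begin{definition}
\label{def:good}
An $i$-box $t$ is {\bf good} if there is an element $\eta\in M_t$ such that
\begin{enumerate}
\item $\eta\bar\eta=1$, and $\eta$ is a unit at every prime not over $S$;
\item $\eta\equiv 1$ modulo every prime of $M_t$ dividing $r_t$;
\item for every $q\in S$ and $\sigma\in\Gal(\overline{\Q}/\Q)$,
\[
v_q(\sigma\eta)=\begin{cases} 2c_q\chi_t(\sigma) & \text{if $\sigma$ acts trivially on $F_t$,}\\ 0&\text{otherwise.}\end{cases}
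\]
\end{enumerate}
\end{definition}

Taking $\sigma=1$ in (3) shows that $\eta\neq\pm1$.

\begin{lemma}
\label{lem:base}
Every element of $\cD$ is a good $0$-box.
\end{lemma}

\begin{proof}
Let $t\in\cD$, let $\beta\in K_{d_t}$ generate $\prod_{q\in S}\fq^{c_q}$, and put $\alpha=\beta/\bar\beta$ and $\eta=\alpha^2$. Condition (1) is clear. As each $q\in S$ splits, we have $v_q(\alpha)=c_q$, and (3) follows from $\sigma\alpha=\alpha^{\chi_t(\sigma)}$. A prime dividing $r_t$ is ramified, so it does not lie over $S$, and conjugation acts trivially on its residue field. Thus $\alpha^2\equiv\alpha\bar\alpha=1$ modulo that prime, which is (2).
\end{proof}

The height of $\eta$ is halved with each increase of $i$, while its congruence at the primes dividing $b$ is unchanged. The product formula therefore limits the dimension of a good box.

\begin{proposition}
\label{prop:height}
If there is a good $k$-box, then $\|c\|\geq 2^{k-1}\log(b/8)$.
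\end{proposition}

\begin{proof}
Let $t$ be a good $k$-box, let $\eta$ be as in Definition \ref{def:good}, and consider the non-zero rational number
\[
N:=\prod_{\sigma\in\Gal(M_t/\Q)}(\sigma\eta-1).
\]
By (1), each of the $2^{k+1}$ numbers $\sigma\eta$ has absolute value $1$, so $|N|\leq 4^{2^k}$.

If $p$ is an odd prime dividing $b$, then $p$ has ramification index $2$ in $M_t$, and (2) gives $v_p(\sigma\eta-1)\geq 1/2$ for every $\sigma$. Hence $v_p(N)\geq 2^k$. If $q\in S$, then (3) shows that exactly one $\sigma\in\Gal(M_t/\Q)$ has $v_q(\sigma\eta)<0$, and for that $\sigma$ the valuation is $-2|c_q|$. Hence $v_q(N)\geq-2|c_q|$. At every other prime, $N$ is integral. The odd part of the squarefree integer $b$ is at least $b/2$, so
\[
2^k\log(b/2)-2\|c\|\leq\log|N|\leq 2^k\log 4.\qedhere
\]
\end{proof}

\section{Local conditions}
\label{sec:local}

We next show that two good $i$-boxes that differ in one coordinate can be joined into a good $(i+1)$-box, provided that they have the same Selmer class and agree in one sign at each of the remaining ramified primes. The number of possibilities for these data does not depend on the sizes of the integers involved. Put
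\[
W:=2w+\#S+2\qquad\text{and}\qquad C_i:=2^{2^iW}.
\]

\begin{proposition}
\label{prop:join}
Let $0\leq i<k$, and fix all coordinates of an element of $\Omega_i$ except $a_{i+1}$. Write $t(a)$ for the element with $a_{i+1}=a$, and let $A$ be the set of $a\in P_{i+1}$ for which $t(a)$ is a good $i$-box. Then $A$ can be divided into at most $C_i$ classes in such a way that, whenever $a\neq a'$ lie in the same class,
\[
t^*:=(a_1,a_1',\dots,a_i,a_i',a,a';a_{i+2},\dots,a_k)
\]
is a good $(i+1)$-box.
\end{proposition}

\begin{proof}
We may assume that $A$ is non-empty. The field $F:=F_{t(a)}$ does not depend on $a$. Let $\Sigma$ consist of $2$, the primes in $S$, and the primes dividing $a_1a_1'\cdots a_ia_i'$, and let $r$ be the odd part of $ba_{i+2}\cdots a_k$. Each of $a_1\cdots a_ir$ and $a_1'\cdots a_i'$ divides the integer attached to a vertex, so
\begin{equation}
\label{eq:W}
\#\Sigma+1+\omega(r)\leq W.
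\end{equation}

For each $a\in A$, choose $\eta_a\in M_{t(a)}$ as in Definition \ref{def:good}, and let $\nu_a=(1+\eta_a)(1+\bar\eta_a)$. A prime of $M_{t(a)}$ that is ramified over $F$ and does not lie over $\Sigma$ must divide $r_{t(a)}$. Lemma \ref{lem:hilbert} therefore shows that the class of $\nu_a$ lies in $\Sel_\Sigma(F)$, a group that is independent of $a$. Moreover, $1+\eta_a$ and $\nu_a$ are units at the primes dividing $r$, by (2).

For each Selmer class that occurs, fix one of the $\nu_a$ in it as a representative. If $\nu$ is the representative of the class of $\nu_a$, write $\nu_a=\nu u_a^2$ with $u_a\in F^\times$, and put $\beta_a:=(1+\eta_a)/u_a$. Then $\beta_a$ is a unit at the primes dividing $r$, and by \eqref{eq:hilbert},
\begin{equation}
\label{eq:beta}
\beta_a^2=\nu\eta_a\qquad\text{and}\qquad\beta_a\bar\beta_a=\nu.
\end{equation}
Let $\fp$ be a prime of $F$ dividing $r$. It ramifies in $M_{t(a)}$, so the unique prime over it has residue field $\mathcal{O}_F/\fp$. Let $\xi_\fp(a)\in\mathcal{O}_F/\fp$ be the residue of $\beta_a$. By \eqref{eq:beta} and (2), $\xi_\fp(a)$ is one of the two square roots of $\nu$ modulo $\fp$.

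We place two elements of $A$ in the same class if they have the same $\nu$ and the same $\xi_\fp$ for all $\fp\mid r$. There are at most $2^i\omega(r)$ such primes $\fp$. By Lemma \ref{lem:selmer} and \eqref{eq:W}, the number of classes is at most
\[
2^{2^i(\#\Sigma+1)}\cdot 2^{2^i\omega(r)}\leq C_i.
\]

Now let $a\neq a'$ lie in the same class. The vertices of $t^*$ are those of $t(a)$ and $t(a')$, so $t^*$ is an $(i+1)$-box. We have $F_{t^*}=F(\sqrt{aa'})$, $M_{t^*}=M_{t(a)}M_{t(a')}$, $r_{t^*}=r$ and $\chi_{t^*}=\chi_{t(a)}$. Set
\[
\eta:=\beta_a\beta_{a'}/\nu\in M_{t^*}.
\]
By \eqref{eq:beta}, we have $\eta\bar\eta=1$ and $\eta^2=\eta_a\eta_{a'}$, which gives (1). Modulo a prime of $M_{t^*}$ over $\fp\mid r$, we have $\eta\equiv\xi_\fp(a)^2/\nu=1$, which gives (2). Finally, for $q\in S$,
\[
v_q(\sigma\eta)=\tfrac12\bigl(v_q(\sigma\eta_a)+v_q(\sigma\eta_{a'})\bigr).
\]
This vanishes unless $\sigma$ is trivial on $F$, in which case it equals $c_q(\chi_{t(a)}(\sigma)+\chi_{t(a')}(\sigma))$. The two characters agree at $\sigma$ precisely when $\sigma$ fixes $\sqrt{aa'}$, which gives (3).
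\end{proof}

Iterating this construction shows that a dense set $\cD$ must contain a good $k$-box.

\begin{proposition}
\label{prop:density}
Suppose that $\|c\|<2^{k-1}\log(b/8)$, and that $\#P_i\geq\exp(2^i\Lambda)$ for $1\leq i\leq k$, where $\Lambda>0$. Then
\[
\#\cD\leq e^{-\Lambda+kW}\prod_{i=1}^k\#P_i.
\]
\end{proposition}

\begin{proof}
Let $\delta_i$ be the proportion of elements of $\Omega_i$ that are good $i$-boxes. In the notation of Proposition \ref{prop:join}, the number of ordered pairs $a\neq a'$ lying in a common class is at least $(\#A)^2/C_i-\#A$. The mean of $\#A$ over the fixed coordinates is $\delta_i\#P_{i+1}$, so the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:recursion}
\delta_{i+1}\geq\frac{\delta_i^2}{C_i}-\frac{\delta_i}{\#P_{i+1}}.
\end{equation}

Suppose that the proposition fails. By Lemma \ref{lem:base}, we then have $\delta_0=e^{-\lambda}$ with $\lambda\geq0$ and $\lambda+kW<\Lambda$. We claim that
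\begin{equation}
\label{eq:induction}
\delta_i\geq\exp\bigl(-2^i(\lambda+iW)\bigr)\qquad(0\leq i\leq k).
\end{equation}
This holds for $i=0$. If it holds for some $i<k$, then
\[
\delta_i\#P_{i+1}\geq\exp\bigl(2^{i+1}(\lambda+kW)-2^i(\lambda+iW)\bigr)\geq\exp(2^{i+1}W)\geq 2C_i,
\]
because $2k-i\geq 2$. Thus \eqref{eq:recursion} gives $\delta_{i+1}\geq\delta_i^2/(2C_i)\geq\delta_i^2\exp(-2^{i+1}W)$, which proves \eqref{eq:induction} for $i+1$. In particular $\delta_k>0$, contrary to Proposition \ref{prop:height}.
\end{proof}

We can now count the integers that admit a given pattern. Say that a squarefree integer $d$ is {\bf $(k,\Lambda,B)$-factorable} if it can be written as
\[
d=ba_1\cdots a_k\qquad\text{with}\qquad b\geq B\quad\text{and}\quad a_i\geq 2\exp(2^i\Lambda)\quad(1\leq i\leq k),
\]
where $b$ and the $a_i$ are positive integers.

\begin{theorem}
\label{thm:count}
Let $X\geq 7$, let $k\geq 1$ be an integer, and let $\Lambda,B,w>0$. Let $c$ be a pattern with support $S$ such that
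\begin{equation}
\label{eq:short}
\|c\|<2^{k-1}\log(B/8).
\end{equation}
Then the number of $(k,\Lambda,B)$-factorable $d\in\cF(X)$ that admit $c$ and have $\omega(d)\leq w$ is at most
\[
X(2\log X)^k\exp\bigl(-\Lambda+k(2w+\#S+2)\bigr).
\]
\end{theorem}

\begin{proof}
Choose a factorization of each such $d$, and let $A_i$ be the power of two with $A_i\leq a_i<2A_i$. There are at most $(2\log X)^k$ possibilities for $(A_1,\dots,A_k)$, and for each of them at most $X/(A_1\cdots A_k)$ possibilities for $b$. Fix the $A_i$ and $b$, and let $P_i$ be the set of integers in $[A_i,2A_i)$, so that $\#P_i=A_i\geq\exp(2^i\Lambda)$. By Proposition \ref{prop:density}, at most $e^{-\Lambda+kW}A_1\cdots A_k$ tuples $(a_1,\dots,a_k)$ occur. Summing over $b$ and the $A_i$ gives the result.
\end{proof}

\section{The typical size of the exponent}
\label{sec:exponent}

Theorem \ref{thm:count} requires $\log a_i$ to grow like $2^i$. For a typical integer, the logarithm of the $j$-th smallest prime factor grows roughly like $e^j$, so nearly every prime factor of $d$ can serve as one of the $a_i$. We record the standard estimate that expresses this. Write $p_1(d)<p_2(d)<\cdots$ for the prime factors of $d$.

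\begin{lemma}
\label{lem:small}
For $s\geq 1$, the number of $d\leq X$ for which $\log p_j(d)<e^{0.9j}$ for some $j$ with $s\leq j\leq\omega(d)$ is $O(Xe^{-s/200})$.
\end{lemma}

\begin{proof}
Let $z=\exp(e^{0.9j})$, and let $\omega(d,z)$ be the number of primes $p\leq z$ dividing $d$. By Mertens' theorem,
\[
\sum_{d\leq X}1.1^{\omega(d,z)}\leq X\prod_{p\leq z}\Bigl(1+\frac{0.1}{p}\Bigr)\ll Xe^{0.09j}.
\]
If $p_j(d)<z$, then $\omega(d,z)\geq j$. Since $\log 1.1>0.095$, this happens for $O(Xe^{-j/200})$ integers $d\leq X$. It remains to sum over $j\geq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $X$ be large, and put
\[
L=\log\log X,\qquad y=L^{1/10},\qquad s=\lceil 2.3\log L\rceil,\qquad \Lambda=20L^2,\qquad B=X^{1/y}.
\]
All but $o(X)$ elements $d$ of $\cF(X)$ have the following four properties.
\begin{enumerate}
\item[(a)] $d>\sqrt X$ and $L/2\leq\omega(d)\leq 2L$.
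\item[(b)] $\log p_j(d)\geq e^{0.9j}$ for $s\leq j\leq\omega(d)$.
\item[(c)] The largest prime factor of $d$ exceeds $B$.
\item[(d)] Some prime $q\leq y$ splits in $K_d$.
\end{enumerate}
Indeed, (a) follows from the theorem of Hardy and Ramanujan, and (b) from Lemma \ref{lem:small}. For (c), we have
\[
\sum_{d\leq X}\ \sum_{p\mid d,\ p\leq B}\log p\ll X\log B,
\]
and each squarefree $d>\sqrt X$ that violates (c) contributes at least $\frac12\log X$, so there are $O(X/y)$ of these. For (d), fix $y_0$. The integers $d$ for which $-d$ is not a non-zero square modulo any odd prime $q\leq y_0$ have density $\prod_{2<q\leq y_0}\frac{q+1}{2q}$, which tends to $0$ as $y_0\to\infty$.

Suppose that $d$ satisfies (a)--(d) but violates the inequality of the theorem. The function $\log x/(\log\log x)^2$ is increasing for large $x$, so
\begin{equation}
\label{eq:assumption}
E(d)\leq 2^{\omega(d)}L^{-2}\log X\leq(\log X)^3.
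\end{equation}
Put $k=\omega(d)-s-1$, so that $1\leq k\leq 2L$. Let $a_i=p_{s+i}(d)$ for $1\leq i\leq k$, and let $b=d/(a_1\cdots a_k)$. The largest prime factor of $d$ divides $b$, so $b>B$. By (b),
\[
\log a_i\geq e^{0.9s}e^{0.9i}\geq 2^iL^{2.07}\geq 2^i\Lambda+\log 2.
\]
Thus $d$ is $(k,\Lambda,B)$-factorable.

Let $q$ be as in (d), and let $c$ be the pattern supported at $q$ with $c_q=E(d)$. Then $d$ admits $c$. We have $2^{\omega(d)}=2^{k-1}2^{s+2}$ and $2^s\leq 2L^{1.6}$, so \eqref{eq:assumption} gives
\[
\|c\|\leq E(d)\log y\leq 2^{k-1}\cdot 8L^{-0.4}(\log y)\log X.
\]
Since $\log(B/8)\sim L^{-0.1}\log X$, the pair $(k,c)$ satisfies \eqref{eq:short}.

The pair $(k,c)$ is determined by $k$, $q$ and $E(d)$, so by \eqref{eq:assumption} at most $2Ly(\log X)^3=e^{O(L)}$ pairs arise in this way. By Theorem \ref{thm:count} with $w=2L$, each of them accounts for at most
\[
X(2\log X)^{2L}\exp\bigl(-20L^2+2L(4L+3)\bigr)=X\exp\bigl(-10L^2+O(L)\bigr)
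\]
values of $d$. The total is $o(X)$, as required.
\end{proof}

\section{The typical size of the torsion}
\label{sec:torsion}

If $\Cl(d)[n]$ has small index in $\Cl(d)$, then many pairs of small split primes have the same image in the quotient. This is the starting point of \cite{EV2007} and \cite{HBP2017}. Each such pair gives a pattern, to which Theorem \ref{thm:count} applies. In this section $n$, $k$, $\theta$ and $\tau$ are fixed as $X\to\infty$, and we use the classical bound $\#\Cl(d)\ll X^{1/2}\log X$ for $d\in\cF(X)$.

\begin{proposition}
\label{prop:torsion}
Let $n$ and $k$ be positive integers, and let $0<\theta\leq 1/3$ and $\tau>0$ satisfy
\begin{equation}
\label{eq:parameters}
4n\theta<2^k\tau.
\end{equation}
Consider the $d\in\cF(X)$ that can be written as $d=ba_1\cdots a_k$ with $b\geq X^\tau$ and $a_i\geq 2X^{2^{i+1}\theta}$ for each $i$. All but at most $X^{1-\theta+o(1)}$ of them satisfy
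\[
\#\Cl(d)[n]\ll X^{1/2-\theta}(\log X)^2.
\]
\end{proposition}

\begin{proof}
Let $Q=X^\theta$, let $\cQ$ be the set of primes in $(Q,2Q]$, and put $R=\#\cQ\asymp Q/\log Q$. For distinct $q,q'\in\cQ$, the Jacobi symbol modulo $qq'$ sums to zero over a period, so
\[
\sum_{d\leq X}\Bigl(\sum_{q\in\cQ}\Bigl(\frac{-d}{q}\Bigr)\Bigr)^2\leq XR+4Q^2R^2.
\]
The inner sum therefore has absolute value at most $R/4$ for all but $O(X/R+Q^2)=O(X^{1-\theta}\log X)$ values of $d$. We discard the exceptions. At most $1/\theta$ primes of $\cQ$ divide $d$, so for large $X$ the number $m$ of primes of $\cQ$ that split in $K_d$ is at least $R/3$.

Let $I$ be the index of $\Cl(d)[n]$ in $\Cl(d)$. If $I\geq R/6$, then the stated bound holds. Otherwise $I\leq m/2$, and the number of ordered pairs of distinct split primes $q,q'\in\cQ$ for which $\fq$ and $\fq'$ have the same image in $\Cl(d)/\Cl(d)[n]$ is at least
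\[
m^2/I-m\geq m\geq R/3.
\]
For each such pair, $d$ admits the pattern $c$ supported on $\{q,q'\}$ with $c_q=n$ and $c_{q'}=-n$.

There are at most $R^2$ patterns of this form, and each has $\|c\|\leq 2n\log(2Q)$. By \eqref{eq:parameters}, they satisfy \eqref{eq:short} with $B=X^\tau$ once $X$ is large. We apply Theorem \ref{thm:count} with $\Lambda=2\theta\log X$ and $w=\max_{d\leq X}\omega(d)\ll\log X/\log\log X$. It shows that each pattern is admitted by at most $X^{1-2\theta+o(1)}$ of the integers under consideration. The number of remaining $d$ with $I<R/6$ is therefore at most $(3/R)\cdot R^2\cdot X^{1-2\theta+o(1)}=X^{1-\theta+o(1)}$.
\end{proof}

Here the factors $a_i$ must be as large as fixed powers of $X$, so we need the counterpart of Lemma \ref{lem:small} for the largest prime factors.

\begin{lemma}
\label{lem:large}
Fix $0<\rho<1$, $0<\gamma<1$ and $J\geq 1$. For all sufficiently large $X$, all but $O(\gamma^{1-\rho}X)$ integers $d\leq X$ have the following property: for each $j\leq J$, at least $j$ distinct prime factors of $d$ exceed $X^{\gamma e^{-j/\rho}}$. The implied constant depends only on $\rho$.
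\end{lemma}

\begin{proof}
For a multiplicative function $f$ with values in $[0,1]$, one has
\[
\sum_{d\leq X}f(d)\ll X\exp\Bigl(\sum_{p\leq X}\frac{f(p)-1}{p}\Bigr)
\]
with an absolute implied constant; see \cite[Theorem 01]{HT1988}. Let $u=\gamma e^{-j/\rho}$, and let $f(d)$ be $\rho$ raised to the number of primes $p>X^u$ dividing $d$. The bound is then $O(Xu^{1-\rho})$, provided that $X^u\geq2$. So the number of $d\leq X$ with fewer than $j$ such prime factors is
\[
\ll X\rho^{-j}u^{1-\rho}=X\gamma^{1-\rho}\exp\Bigl(-j\Bigl(\frac1\rho-1-\log\frac1\rho\Bigr)\Bigr).
\]
Since $x-1-\log x>0$ for $x>1$, the sum over $j$ is $O_\rho(\gamma^{1-\rho}X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
For (1), choose $\kappa_0$ with $1/(1+\log 2)<\kappa_0<\min(\kappa,1)$. Then $(1-\kappa_0)/\log 2<\kappa_0$, so there are $\mu$ and $0<\rho<1$ with
\[
\frac{1-\kappa_0}{\log 2}<\mu<\rho\kappa_0.
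\]
Fix $0<\gamma<1$, and put $\theta=n^{-\kappa_0}$, $k=\lceil\mu\log n\rceil$ and $\tau=\gamma e^{-1/\rho}$. For all sufficiently large $n$, we have $\theta\leq1/3$, and the two inequalities satisfied by $\mu$ give
\[
4n\theta<2^k\tau\qquad\text{and}\qquad\gamma e^{-(k+2)/\rho}\geq 3\theta.
\]
Fix such an $n$, and let $d\in\cF(X)$ have the property in Lemma \ref{lem:large} with $J=k+1$. For $1\leq i\leq k$, let $a_i$ be the $(k+2-i)$-th largest prime factor of $d$, and let $b=d/(a_1\cdots a_k)$. The largest prime factor of $d$ divides $b$, so $b>X^\tau$. Also
\[
\frac{\log a_i}{\log X}>\gamma e^{-(k+2)/\rho}e^{i/\rho}\geq 3\cdot 2^i\theta,
\]
so $a_i\geq 2X^{2^{i+1}\theta}$ for large $X$. By Proposition \ref{prop:torsion}, all but $o(X)$ of these $d$ have $\#\Cl(d)[n]\ll X^{1/2-\theta}(\log X)^2$. As $\theta>n^{-\kappa}$, this bound is smaller than $d^{1/2-n^{-\kappa}}$ when $d>X/\log X$ and $X$ is large. The $\limsup$ in (1) is therefore $O_\rho(\gamma^{1-\rho})$ for all sufficiently large $n$. Since $\gamma$ was arbitrary, (1) follows.

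For (2), choose $k$ so that $u:=2^k/\sqrt n$ lies in $[2/3,4/3)$. As $n\geq3$, we have $k\geq1$. Put $\tau=1-5\cdot 2^k\theta=1-u/2$. Then
\[
2^k\tau=u(1-u/2)\sqrt n\geq\tfrac49\sqrt n>\tfrac25\sqrt n=4n\theta,
\]
so \eqref{eq:parameters} holds. Let $d\in\cF(X)$ exceed $X^{1-\theta}$ and have no prime factor greater than $X^\theta$. For large $X$,
\[
\prod_{i=1}^k2X^{(2^{i+1}+1)\theta}\leq 2^kX^{(5\cdot2^k-4)\theta}\leq dX^{-\tau}.
\]
Taking prime factors of $d$ one at a time, we can therefore write $d=ba_1\cdots a_k$ with
\[
2X^{2^{i+1}\theta}\leq a_i<2X^{(2^{i+1}+1)\theta}\qquad\text{and}\qquad b\geq X^\tau.
\]
By Proposition \ref{prop:torsion}, all but $X^{1-\theta+o(1)}$ terms of the sum in (2) are $O(X^{1/2-\theta}(\log X)^2)$, where we count those with $d\leq X^{1-\theta}$ among the exceptions. Each exceptional term is $O(X^{1/2}\log X)$. The sum is thus at most $X^{3/2-\theta+o(1)}$.
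\end{proof}

\end{document}
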